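# Exact limits to non-unity gain quantum teleportation through lossy networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—We find the least noise with which an optical mode can be teleported through an acyclic network of lossy links. The stations may use any number of modes and any operations, Gaussian or not. The network enters only through an effective transmissivity $\eta_*$, which is a product of link weights along a single best path. At gain $g$, the infimum of the gain normalized conditional variance product is $\mathcal M_*=[1-2\min(\eta_*,g^2)/(1+g^2)]^2$. The classical limit $\mathcal M\ge1$ of Bowen *et al.* is the case $\eta_*=0$. We also obtain the optimal entanglement swapping performance and the optimal qudit fidelity of the network. Finally, we show that no error correction can lower $\mathcal M$ at fixed gain for a Gaussian teleporter with signal transfer $T_q\le1$.

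*Index Terms*—Entanglement swapping, optical loss, quantum networks, teleportation.

## I. Introduction

Quantum teleportation [1] transfers an unknown state by means of entanglement and classical messages. Its continuous variable form [2] is characterized by a gain and by the noise added to each quadrature [3], [4]. Bowen *et al.* [5] combined these into the gain normalized conditional variance product $\mathcal M$. They showed that $\mathcal M\ge1$ without entanglement and that $\mathcal M$ governs Gaussian entanglement swapping. They also examined the standard protocol with 50% loss on either entangled beam. Their classical limit was later extended to finite input ensembles [6], and Gaussian teleporters were optimized at fixed entanglement [7].

In practice entanglement is distributed through lossy links, so it is natural to ask how far below unity $\mathcal M$ can then be pushed. Gaussian error correction does not help [8], and neither do Gaussian repeaters [9], [10]. Non-Gaussian codes, however, can reduce the noise on an oscillator [11]. They even give positive quantum capacity to every single-mode Gaussian channel that is not antidegradable [12].

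Less is known about limits that hold for all protocols. Cloning and extendibility arguments give sharp noise bounds when the transmissivity is the reciprocal of an integer [13], [14]. For erasure channels this restriction was recently removed. Ahmed and Smith [16] and Alhejji *et al.* [17] proved Hastings' conjecture [15] that an erasure link transmitting with probability at most $1/2$ cannot simulate a better one. Castro-Landolt *et al.* [18] then found the optimal qudit fidelity of such a link. These three works treat one link between an encoder and a decoder, while the product rule for chains in [10] requires Gaussian stations.

This paper determines the optimal $\mathcal M$ for arbitrary transmissivities, gains, station operations and acyclic topologies. The same argument extends the erasure simulation and fidelity theorems of [16]–[18] from one link to networks. Our starting point is a bosonic counterpart of the eigenvalue method for intersecting families [19], to which the Kneser graph bounds of [16], [18] also belong. The main new step combines this method over many cuts of a network, with arbitrary operations between them.

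Section II states the result. Section III proves the limit and Section IV shows how to attain it. Section V applies it to eavesdropping, signal transfer, entanglement swapping and fidelity.

## II. Teleportation through a lossy network

We use quadratures with $[\hat X^+,\hat X^-]=2i$, so that the vacuum variance is one.

A network is a finite directed acyclic graph of stations. A link $e=(u\to v)$ carries a noiseless classical message and any finite number of modes. Each mode $\hat a$ arrives as

$$\hat b=\sqrt{\eta_e}\,\hat a+\sqrt{1-\eta_e}\,\hat c, \tag{1}$$

where $\hat c$ is an independent vacuum mode. Each station applies an arbitrary trace-preserving operation to everything it receives, and so produces its outgoing modes and messages. Alice also receives the input, and Bob emits the output. No other entanglement is available, and no run is discarded.

We assume that every station has a directed route to Bob, since other stations cannot affect the output. We write messages as discrete variables. For analog messages, sums become integrals.

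In this model a link with $\eta_e=0$ is a classical channel, and an entanglement source is a station with no incoming link. A party who acts several times is a sequence of stations joined by links with $\eta_e=1$.

Consider paths from Alice to Bob that may traverse links in either direction. Give each step the weight

$$\begin{cases}\eta_e & \text{along a link with } \eta_e\le 1/2,\\ 1&\text{along a link with }\eta_e>1/2,\\ 1&\text{against any link.}\end{cases} \tag{2}$$

The weight of a path is the product of the weights of its steps. We define the *effective transmissivity* $\eta_*$ as the largest path weight. Notice that either $\eta_*\le1/2$ or $\eta_*=1$.

A verifier tests the teleporter with coherent states. Their quadrature means $x^\pm$ are independent centered Gaussian variables of variance $s-1$, for any fixed $s>1$. We define the gains and conditional variances by

$$g^\pm=\frac{\mathbb E\big[x^\pm\langle\hat X^\pm_{\rm out}\rangle\big]}{s-1},\qquad V^\pm=\Delta^2\hat X^\pm_{\rm out}-s\,(g^\pm)^2, \tag{3}$$

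where the output variances refer to the whole ensemble and are assumed finite. For a linear teleporter these are the quantities of [5], but we do not assume linearity. We take $g^\pm>0$ and write

$$g^2=g^+g^-,\qquad V_q=V^+V^-,\qquad \mathcal M=\frac{V_q}{(1+g^2)^2}.$$

Our main result is that *every protocol obeys*

$$\sqrt{V_q}\ \ge\ 1+g^2-2\min(\eta_*,g^2), \tag{4}$$

*or equivalently*

$$\mathcal M\ \ge\ \mathcal M_*=\left[1-\frac{2\min(\eta_*,g^2)}{1+g^2}\right]^2. \tag{5}$$

*If some path of weight $\eta_*$ contains only links with $\eta_e>0$, then this limit can be approached arbitrarily closely at every pair of gains.* The condition holds in particular when all transmissivities are nonzero.

At $\eta_*=0$ and $\eta_*=1$, eq. (5) reduces to the classical and quantum limits of [5]. At unity gain it reads $\mathcal M\ge(1-\eta_*)^2$. For example, two links with $\eta_e=0.4$ joined by an arbitrary repeater have $\mathcal M_*=0.7056$. Rounding each link up to $1/2$ and using a cloning bound gives only $0.5625$.

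## III. Limits to teleportation

### A. Two receivers on one set of links

For a link with $\eta_e\le1/2$, define

$$t_e=\frac{\eta_e}{1-\eta_e}\le1,\qquad T_e=(-t_e)^{\hat N_e}. \tag{6}$$

Here $\hat N_e$ is the total photon number of the modes $\hat c$ of that link, and $0^0=1$.

Consider one mode, and let $D_b(\xi)=\exp(\xi\hat b^\dagger-\xi^*\hat b)$. By eq. (1), $D_b(\xi)=D_a(\sqrt\eta\,\xi)D_c(\sqrt{1-\eta}\,\xi)$. We have

$$D_a(\sqrt\eta\,\xi)D_a(\sqrt\eta\,\zeta)=D_a\big(\sqrt\eta(\xi+\zeta)\big)\,e^{\eta(\xi\zeta^*-\xi^*\zeta)/2}.$$

The coherent state formula $\langle\alpha|z^{\hat N}|\beta\rangle=e^{-|\alpha|^2/2-|\beta|^2/2+z\alpha^*\beta}$ gives

$$\langle0|D_c(\sqrt{1-\eta}\,\xi)\,T\,D_c(\sqrt{1-\eta}\,\zeta)|0\rangle=e^{-(1-\eta)(|\xi|^2+|\zeta|^2)/2+\eta\xi^*\zeta}.$$

The two phases cancel, leaving

$$\langle0|D_b(\xi)\,T\,D_b(\zeta)|0\rangle_c=D_a\big(\sqrt\eta(\xi+\zeta)\big)\,e^{-(|\xi|^2+|\zeta|^2-\eta|\xi+\zeta|^2)/2}. \tag{7}$$

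Since $2\eta\le1$, beam splitters with vacuum ancillas can divide $\hat a$ between two commuting modes $\hat b_1$ and $\hat b_2$, each receiving a fraction $\eta$. The average of $D_{b_1}(\xi)D_{b_2}(\zeta)$ over these ancillas is also the right-hand side of eq. (7).

Displacement operators span a weakly dense algebra, and both averages are bilinear and separately weakly continuous. Therefore

$$\langle0|\,O(b)\,T\,O'(b)\,|0\rangle=\langle0|\,O(b_1)\,O'(b_2)\,|0\rangle \tag{8}$$

for all bounded $O$ and $O'$. The same argument covers any finite set of links with $\eta_e\le1/2$, taking $T=\prod_eT_e$. It also allows $O$ and $O'$ to act on further systems that are not split.

### B. A monogamy inequality for the network

Suppose that $\eta_*\le1/2$. In this subsection the input and output can be any quantum systems. The input, together with a reference system, is in a pure state $\psi_0$.

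*1) Ordering the stations:* Let $y_v$ be the largest weight of a path from Alice to station $v$, so that $y=1$ at Alice and $y=\eta_*$ at Bob. A path can be extended across a link $u\to v$ in either direction, so

$$\eta_e\,y_u\le y_v\le y_u,\qquad\text{and}\qquad y_v=y_u\ \text{ if }\eta_e>1/2. \tag{9}$$

Number the stations $1,\dots,n$ in order of nonincreasing $y$, breaking ties by a fixed causal order. By eq. (9) every link points toward a larger number, so we may let the stations act in this order. Bob is station $n$. Put $y_0=1$ and

$$w_j=y_j-y_{j+1}\ge0,\qquad \sum_{j=0}^{n-1}w_j=1-\eta_*. \tag{10}$$

Let the cut $C_j$ be the set of links $u\to v$ with $u\le j<v$. If $w_j>0$, then Alice is among the first $j$ stations. In that case eq. (9) also shows that every link in $C_j$ has $\eta_e\le1/2$.

*2) Following an operator back through the network:* Dilate station $j$ to an isometry $U_j$. It first forms the received modes $\hat b$ of its incoming links and then performs the station's operation. Last, it appends the vacuum modes $\hat c$ of its outgoing links. All environments are retained, and we write $\psi_j=U_j\psi_{j-1}$.

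For a bounded operator $O$ on the reference and Bob's output, define

$$O_n=O,\qquad O_{j-1}=U_j^\dagger O_jU_j,\qquad \phi_j=O_j\psi_j .$$

Then $\phi_{j-1}=U_j^\dagger\phi_j$. Once Alice has acted, $O_j$ involves only the reference, the modes $\hat b$ on $C_j$, and the messages on $C_j$. It is diagonal in those messages.

Set $T_e=1$ on links with $\eta_e>1/2$. On the space containing $\psi_j$, define

$$T_{ji}=\prod_{e\in C_j\cap C_i}T_e\quad(i\ge j),\qquad Q_j=\eta_*+\sum_{i=j}^{n-1}w_i\,T_{ji}. \tag{11}$$

We have $Q_n=\eta_*$. Since $C_0$ is empty, we also have $Q_0=1$.

*3) Positivity of $Q_j$:* The operator $Q_j$ is a function of the commuting numbers $\hat N_e$, so we fix their values. Call a link of $C_j$ excited if $\eta_e\le1/2$ and $N_e\ge1$. If no link is excited, then $Q_j=y_j\ge0$.

Otherwise, let $e=(u\to v)$ be an excited link with $v$ as large as possible. For $i\ge v$ no excited link belongs to $C_i$, so $T_{ji}=1$. These terms, together with $\eta_*$, sum to $y_v$. For $j\le i<v$ the link $e$ belongs to $C_i$. All other factors have modulus at most one, so $T_{ji}\ge-t_e$. Using $y_j\le y_u$ and eq. (9), we find

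$$Q_j\ \ge\ y_v-t_e(y_j-y_v)\ \ge\ \frac{y_v-\eta_ey_u}{1-\eta_e}\ \ge\ 0. \tag{12}$$

*4) Summing over the stations:* For $i\ge j$, the set $C_j\cap C_i$ consists of $C_{j-1}\cap C_i$ together with some links that leave station $j$. The former are untouched by $U_j$. The latter have $N_e=0$ on its range. Hence $T_{ji}U_j=U_jT_{j-1,i}$, and

$$Q_jU_j=U_j\big(Q_{j-1}-w_{j-1}T_{j-1,j-1}\big).$$

The self-adjoint operator $Q_j$ therefore preserves the range of $U_j$, and commutes with the projector $U_jU_j^\dagger$. By eq. (12), $Q_j\ge Q_jU_jU_j^\dagger$. Taking the expectation in $\phi_j$ gives

$$\langle\phi_j|Q_j|\phi_j\rangle\ge\langle\phi_{j-1}|Q_{j-1}|\phi_{j-1}\rangle-w_{j-1}K_{j-1},$$

where $K_j=\langle\psi_j|O_j^\dagger T_{jj}O_j|\psi_j\rangle$. Summing from $j=1$ to $n$, we obtain

$$\|O_0\psi_0\|^2\le\eta_*\langle O^\dagger O\rangle+\sum_{j=0}^{n-1}w_jK_j. \tag{13}$$

*5) Two copies of Bob:* For each $j$ with $w_j>0$, consider the following process. Run stations $1,\dots,j$ once. Split every mode crossing $C_j$ as in Section III-A, and copy every message crossing it. Then run two independent replicas of the remaining stations.

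This process has two outputs. Each of them, jointly with the reference, is in the state produced by the original protocol. Write $O^{(1)}$ and $O^{(2)}$ for $O$ acting on the reference and on the first or second output.

Given the messages, the replicas act independently. The operator $O^{(1)\dagger}O^{(2)}$ thus pulls back to $O_j^\dagger(b_1)O_j(b_2)$ at the cut. This is immediate for products of a reference operator and an output operator, and it extends to general operators as eq. (8) did. By eq. (8), $K_j$ is the mean of $O^{(1)\dagger}O^{(2)}$ in this process.

Now mix these processes with probabilities $w_j/(1-\eta_*)$. We obtain one state of the reference and two outputs, with both marginals correct, in which every bounded $O$ satisfies

$$\|O_0\psi_0\|^2\ \le\ \eta_*\langle O^\dagger O\rangle+(1-\eta_*)\big\langle O^{(1)\dagger}O^{(2)}\big\rangle. \tag{14}$$

### C. The gain normalized conditional variance product

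Let $O$ act on Bob's output alone. Then $O^{(1)\dagger}$ commutes with $O^{(2)}$, and the Cauchy–Schwarz inequality gives

$$\langle O^{(1)\dagger}O^{(2)}\rangle=\langle O^{(2)}O^{(1)\dagger}\rangle\le\langle OO^\dagger\rangle.$$

For an operator $\hat Z$ on the reference, $\langle\hat Z^\dagger O\rangle=\langle\hat Z\psi_0|O_0\psi_0\rangle$. Eq. (14) therefore implies

$$|\langle\hat Z^\dagger O\rangle|^2\le\langle\hat Z^\dagger\hat Z\rangle\,\big\langle\eta_*O^\dagger O+(1-\eta_*)OO^\dagger\big\rangle. \tag{15}$$

For $\eta_*=1$ this is just the Cauchy–Schwarz inequality, so eq. (15) holds for every network.

Displace the output to have zero mean. For $\kappa>0$, define the annihilation operator

$$\hat B=\tfrac12\big(\kappa\hat X^+_{\rm out}+i\hat X^-_{\rm out}/\kappa\big).$$

Take $O=\hat B^\dagger P_m$, where $P_m$ projects onto $\hat B^\dagger\hat B\le m$. Then $O^\dagger O\le\hat B^\dagger\hat B+1$ and $OO^\dagger\le\hat B^\dagger\hat B$. The output variances are finite, so $O\psi_n\to\hat B^\dagger\psi_n$ as $m\to\infty$. Thus

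$$|\langle\hat Z^\dagger\hat B^\dagger\rangle|^2\le\langle\hat Z^\dagger\hat Z\rangle\big(\langle\hat B^\dagger\hat B\rangle+\eta_*\big). \tag{16}$$

Let $\psi_0$ be a two-mode squeezed vacuum with quadrature variances $s$ and correlations $\langle\hat X_r^\pm\hat X_{\rm in}^\pm\rangle=\pm\sqrt{s^2-1}$, where $r$ labels the reference. Heterodyne detection of the reference gives outcomes $z^\pm$ of variance $s+1$. It prepares coherent inputs with $x^\pm=\pm z^\pm\sqrt{(s-1)/(s+1)}$, which is the verifier's ensemble. Eq. (3) then gives

$$\langle\hat X_r^\pm\hat X_{\rm out}^\pm\rangle=\pm g^\pm\sqrt{s^2-1}.$$

Put $p=\kappa g^+$, $q=g^-/\kappa$ and $W=s(p^2+q^2)+2pq$, and choose

$$\hat Z=(sp+q)\hat X_r^++i(sq+p)\hat X_r^-.$$

Direct substitution yields

$$\mathrm{Re}\langle\hat Z^\dagger\hat B^\dagger\rangle=\tfrac12\sqrt{s^2-1}\,W,\qquad\langle\hat Z^\dagger\hat Z\rangle=(s^2-1)W,$$

$$4\langle\hat B^\dagger\hat B\rangle=\kappa^2V^++\kappa^{-2}V^-+s(p^2+q^2)-2.$$

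Eq. (16) becomes $W\le4\langle\hat B^\dagger\hat B\rangle+4\eta_*$. The terms containing $s$ cancel, and we find

$$\kappa^2V^++\kappa^{-2}V^-\ge2(1+g^2-2\eta_*). \tag{17}$$

We can repeat the calculation with $|\langle\hat Z^\dagger\hat B\rangle|^2\le\langle\hat Z^\dagger\hat Z\rangle\langle\hat B^\dagger\hat B\rangle$, replacing $q$ by $-q$ in $\hat Z$ and $W$. This bounds the same sum below by $2(1-g^2)$.

Both bounds hold for all $\kappa$. It follows that $V^\pm\ge0$, and minimizing over $\kappa$ gives

$$\sqrt{V_q}\ge\max\big(1+g^2-2\eta_*,\ 1-g^2\big).$$

This proves eqs. (4) and (5).

## IV. Attaining the limit

The optimal protocol is assembled from known ingredients. Fix a path of weight $\eta_*$ whose links all have $\eta_e>0$.

### A. Heralded transmission along the path

We first build an erasure channel for a $d$-level system. Such a channel delivers the system unchanged with a probability independent of its state, and otherwise informs Bob of the failure. One photon spread over $d$ modes turns a link into an erasure channel with success probability $\eta_e$.

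We work backward from Bob along the path. Suppose that station $v$ already has an erasure channel to Bob with success probability $P$, and let $u$ precede $v$ on the path. There are three cases.

1. *The link is $u\to v$, with $\eta_e\le1/2$.* Station $u$ sends the system over the link. Station $v$ forwards it, or reports its loss to Bob. The success probability is $\eta_eP$.

2. *The link is $u\to v$, with $\eta_e>1/2$.* A $d$-level system can be encoded into $2m-1$ finite-dimensional shares, any $m$ of which recover it exactly [20]. Station $u$ sends the shares separately, and $v$ decodes and forwards. The success probability tends to $P$ as $m\to\infty$.

3. *The link is $v\to u$.* Station $v$ prepares $m$ maximally entangled pairs. It sends one half of each to $u$, and the other halves to Bob through independent uses of its erasure channel. Station $u$ makes a Bell measurement on its system and the lowest-numbered half that arrives. It sends that number and the outcome to Bob along a directed route. Bob selects the corresponding output and applies the teleportation correction [1]. The success probability is $[1-(1-\eta_e)^m]P$, which tends to $P$.

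In each case every station acts only on systems that it has received or prepared. By induction, for every $d$, Alice has an erasure channel to Bob with success probability arbitrarily close to $\eta_*$.

### B. From erasure to quadrature teleportation

Following the mode-splitting idea of Andersen and Ralph [21], Alice divides a mode equally among $L$ modes. She replaces by vacuum any of these that contains $d$ or more photons, and sends each through an independent erasure channel. Bob recombines the $k$ modes that arrive with equal amplitudes. He outputs vacuum if $k=0$.

Without truncation, this is a pure loss of transmissivity $k/L$. The binomial variable $k/L$ converges to $P$ as $L\to\infty$. At fixed $L$, the truncated state converges in trace norm as $d\to\infty$. Truncation does not increase the mean square photon number, which is finite for our Gaussian inputs, so first and second moments converge too. The network can thus reproduce, as accurately as desired, the moments of a single loss $\eta_*$.

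For $g^2\ge\eta_*$, Alice precedes this loss with a quantum-limited amplifier of power gain $g^2/\eta_*$. The added noise is

$$V^\pm=\eta_*\big(g^2/\eta_*-1\big)+1-\eta_*=1+g^2-2\eta_*.$$

For $g^2\le\eta_*$, Bob attenuates further and obtains $V^\pm=1-g^2$. Squeezers at the input and output set $g^+/g^-$ and $V^+/V^-$ without changing $g$ or $V_q$. This completes the proof of the main result.

## V. Consequences

### A. Eavesdropper attacks

In the usual arrangement a source sends beams to Alice and Bob with transmissivities $\eta_A,\eta_B>0$, and Alice has a classical channel to Bob. The best path runs against the first link and along the second. Hence $\eta_*=\eta_B$ if $\eta_B\le1/2$, and $\eta_*=1$ otherwise.

Loss on Alice's beam therefore imposes no limit when the number of modes is unrestricted. The bound $V_q\ge1$ found in [5] for a 50% tap on that beam is a property of the standard protocol only.

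Loss on Bob's beam behaves differently. With $\eta_A=1$ and pure squeezing of variance $\sigma$, the standard protocol has

$$V^\pm=1-\eta_B+\tfrac12(g+\sqrt{\eta_B})^2\sigma+\tfrac12(g-\sqrt{\eta_B})^2/\sigma.$$

Choosing $\sigma=|g-\sqrt{\eta_B}|/(g+\sqrt{\eta_B})$, or $\sigma\to0$ if $g^2=\eta_B$, gives $V^\pm=1-\eta_B+|g^2-\eta_B|$. This saturates eq. (4) whenever $\eta_B\le1/2$. With 3 dB of loss or more on Bob's side, no non-Gaussian or multimode scheme improves on the standard protocol's $\mathcal M$ at any gain.

### B. Signal transfer and error correction

For coherent inputs to a linear teleporter, the signal transfer [3] is

$$T_q=\sum_\pm\frac{(g^\pm)^2}{(g^\pm)^2+V^\pm}.$$

It exceeds one exactly when $\sqrt{V_q}<g^2$.

Consider a Gaussian teleporter with uncorrelated quadrature noises and $0<\mathcal M<1$. Up to squeezers at its ends, it is an amplifier of power gain $g^2/\eta$ followed by a loss

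$$\eta=\tfrac12\big(1+g^2-\sqrt{V_q}\big). \tag{18}$$

The quantum limit $\sqrt{V_q}\ge|1-g^2|$ ensures that $\eta\le\min(1,g^2)$, so this decomposition is physical.

If $T_q\le1$, then $\eta\le1/2$. Any code spread over any number of parallel runs of the teleporter, with forward classical communication, is a protocol for one link of transmissivity $\eta$. At the original gain, eq. (4) returns the original value of $\sqrt{V_q}$. No such code can lower $\mathcal M$.

If $T_q>1$, the opposite conclusion follows from known results. A single-mode Gaussian channel is antidegradable exactly when $\sqrt{V_q}\ge\frac12+|g^2-\frac12|$ [14], and otherwise it has positive quantum capacity [12]. Coding and truncation then bring $\mathcal M$ arbitrarily close to the quantum limit. The line $T_q=1$ thus separates Gaussian teleporters whose excess noise can be removed completely from those whose noise cannot be reduced at all.

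### C. Entanglement swapping

Let Alice's input be entangled with a reference mode, in any state of finite energy. The degree of inseparability [5], [22] of the swapped pair can be written

$$\mathcal I=\inf_h\frac{\sqrt{\Delta^+\Delta^-}}{1+h^2},\qquad\Delta^\pm=\Delta^2\big(\hat X^\pm_{\rm out}\mp h\hat X_r^\pm\big).$$

Remove the means and take $\hat Z=(\kappa\hat X_r^++i\hat X_r^-/\kappa)/2$. Then

$$\kappa^2\Delta^++\kappa^{-2}\Delta^-=2(1+h^2)+4\Big[\langle\hat B^\dagger\hat B\rangle+h^2\langle\hat Z^\dagger\hat Z\rangle-2h\,\mathrm{Re}\langle\hat Z^\dagger\hat B^\dagger\rangle\Big].$$

By eq. (16) the bracket is at least $-\eta_*$. Minimizing over $\kappa$ gives $\sqrt{\Delta^+\Delta^-}\ge1+h^2-2\eta_*$. The uncertainty relation also gives $\sqrt{\Delta^+\Delta^-}\ge1-h^2$. The larger of these bounds, divided by $1+h^2$, is smallest at $h^2=\eta_*$. Therefore

$$\mathcal I\ \ge\ \frac{1-\eta_*}{1+\eta_*}=\min_g\sqrt{\mathcal M_*}. \tag{19}$$

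The protocol of Section IV approaches equality for a strongly squeezed input, with $g=h=\sqrt{\eta_*}$.

In particular, consider a chain of forward links, each with $\eta_e\le1/2$. Then $\eta_*=\prod_e\eta_e$. No one-way repeater stations, however complicated, can improve $\mathcal M$ or $\mathcal I$ over the uninterrupted fiber.

### D. Fidelity

Now let the input and output be $d$-level systems, with $\eta_*\le1/2$. Take $\psi_0$ maximally entangled, and let $O=\Pi$ project onto the maximally entangled state. The entanglement fidelity is $F=\langle\Pi\rangle$, and the left-hand side of eq. (14) is at least $F^2$.

As in [18], we use $\|\Pi^{(1)}\Pi^{(2)}\|=1/d$. If $\Psi$ purifies the two-output state, then

$$\langle\Pi^{(1)}\Pi^{(2)}\rangle=\langle\Pi^{(1)}\Psi|\,\Pi^{(1)}\Pi^{(2)}\,|\Pi^{(2)}\Psi\rangle\le F/d.$$

Eq. (14) now gives

$$F\le\eta_*+\frac{1-\eta_*}{d}. \tag{20}$$

Castro-Landolt *et al.* [18] showed that many uses of an erasure channel with success probability $0<P\le1/2$ approach $F=P+(1-P)/d$. Together with Section IV-A, this makes eq. (20) the exact optimum under the same path condition as eq. (5).

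It also follows that no network can simulate, with vanishing error, an erasure channel with $P>\eta_*$. Otherwise the codes of [18] or [20] would violate eq. (20). This is the network form of Hastings' conjecture.

## VI. Conclusion

We have extended the classical limit $\mathcal M\ge1$ to an exact limit for teleportation through lossy networks. It holds at all gains, for finite input ensembles, and for arbitrary operations at every station. Along the best path, forward links with at least 3 dB of loss multiply, while better links and backward links cost nothing. Combining several paths brings no further improvement. The same number $\eta_*$ fixes the optimal entanglement swapping performance and the optimal qudit fidelity.

Several cases remain open. The bounds apply to thermal links through eq. (18), and to networks whose best paths all run against a purely classical link, but we have not shown that they are always attained there. Approaching the limits may require unboundedly many modes. We have also not determined the optimal coherent state fidelity, which is not fixed by second moments for non-Gaussian protocols.

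## References

[1] C. H. Bennett *et al.*, Phys. Rev. Lett. **70**, 1895 (1993).

[2] S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. **80**, 869 (1998).

[3] T. C. Ralph and P. K. Lam, Phys. Rev. Lett. **81**, 5668 (1998).

[4] F. Grosshans and P. Grangier, Phys. Rev. A **64**, 010301(R) (2001).

[5] W. P. Bowen, N. Treps, B. C. Buchler, R. Schnabel, T. C. Ralph, T. Symul and P. K. Lam, "Unity gain and non-unity gain quantum teleportation," IEEE J. Sel. Top. Quantum Electron. **9**, 1519 (2003).

[6] R. Namiki and K. Azuma, Phys. Rev. Lett. **114**, 140503 (2015).

[7] P. Liuzzo-Scorpo, A. Mari, V. Giovannetti and G. Adesso, Phys. Rev. Lett. **119**, 120503 (2017).

[8] J. Niset, J. Fiurášek and N. J. Cerf, Phys. Rev. Lett. **102**, 120501 (2009).

[9] R. Namiki, O. Gittsovich, S. Guha and N. Lütkenhaus, Phys. Rev. A **90**, 062316 (2014).

[10] R. G. Ahmed and G. Smith, "No-go theorem for Gaussian quantum repeaters from fractional extendibility," arXiv:2606.05097.

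[11] K. Noh, S. M. Girvin and L. Jiang, Phys. Rev. Lett. **125**, 080503 (2020).

[12] F. A. Mele, G. Catalano, M. Fanizza, V. Giovannetti and L. Lami, "Bosonic quantum communication beyond the thermal threshold," arXiv:2607.27449v3. See also "Quantum capacity of qubit channels in Gaussian-land," arXiv:2612.35474, Theorem 5.

[13] N. J. Cerf and S. Iblisdir, Phys. Rev. A **62**, 040301(R) (2000).

[14] L. Lami, S. Khatri, G. Adesso and M. M. Wilde, Phys. Rev. Lett. **123**, 050501 (2019).

[15] M. B. Hastings, "Notes on some questions in mathematical physics and quantum information," arXiv:1404.4327.

[16] R. G. Ahmed and G. Smith, "Distributed monogamy of entanglement limits quantum channel simulation," arXiv:2607.08591.

[17] M. A. Alhejji, N. Lordi, O. Baraskar, A. Shlosberg and E. Knill, "Constraints on recovering quantum information after erasure," arXiv:2607.17319.

[18] C. Castro-Landolt, R. G. Ahmed and G. Smith, "Optimal fidelity over zero-capacity erasure channels," arXiv:2611.30902.

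[19] L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979); E. Friedgut, Combinatorica **28**, 503 (2008).

[20] R. Cleve, D. Gottesman and H.-K. Lo, Phys. Rev. Lett. **83**, 648 (1999).

[21] U. L. Andersen and T. C. Ralph, Phys. Rev. Lett. **111**, 050504 (2013).

[22] L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000).
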